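\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\OO{\mathcal O}
\newcommand\FF{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On stable limits of non-normal foliated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli stack of stable foliated surfaces constructed by Spicer, Svaldi and Velazquez is not proper: stable limits exist for families with normal generic fibre, but may fail to exist otherwise. We determine exactly which families have a stable limit. The obstruction is an explicit comparison between the two branches along each double curve.

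The obstruction vanishes for the foliations that we call balanced. They include all foliations on normal surfaces, are preserved by specialisation, and satisfy the valuative criterion for properness with no normality hypothesis.

The main ingredients are an adjunction theorem for log canonical singularities which remains true along invariant divisors, and a gluing theorem. Both hold in every dimension and rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Minimal Model Program for foliations can now be used to build moduli spaces. Spicer, Svaldi and Velazquez \cite{SSV} defined stable families of foliated surfaces and showed that they form a Deligne--Mumford stack $\mathcal M^{2,1}$. They proved that stable limits are unique, and that they exist when the generic fibre is normal. Valuative criteria for a functor of smoothable foliated surfaces had been obtained earlier by Chen \cite{Chen}.

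Limits of normal surfaces are usually not normal, and for a non-normal generic fibre there may be no stable limit, see \cite[Example 11.6]{SSV}. This has no counterpart for stable varieties. Our aim is to find the cause of this failure, and to give an intrinsic class of stable foliations which is closed under taking limits.

Throughout, $0\in T$ is a pointed smooth curve with local parameter $t$, and $T^\circ=T\setminus\{0\}$. We shrink $T$ around $0$ freely.

\subsection{Existence of stable limits}

Let $(X^\circ,\Delta^\circ,\FF^\circ)\to T^\circ$ be a stable family of foliated surfaces and let $D$ be a component of the double locus of $X^\circ$. On an \'etale neighbourhood of the generic point of $D$, with residue field $K$, we may write $X^\circ=\{xy=0\}$. There $\FF^\circ$ is generated by a vector field $\partial$ with
\[
\partial x=ax,\qquad \partial y=by .
\]
We regard $a,b$ as elements of $K$, and $\partial$ induces a derivation of $K$.

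\begin{theorem}[= Theorem \ref{thm_criterion}]\label{intro_criterion}
The family $(X^\circ,\Delta^\circ,\FF^\circ)\to T^\circ$ has a stable limit after a finite base change if and only if
\[
\min_{g\in K^*} w\Big(a+\frac{\partial g}{g}\Big)=\min_{g\in K^*} w\Big(b+\frac{\partial g}{g}\Big)
\]
for every $D$ and every divisorial valuation $w$ of $K$ with $w(t)>0$.
\end{theorem}

We call a foliated surface {\bf balanced} if along each double curve the coordinates $x,y$ can be chosen so that $a+b$ vanishes on that curve. On a normal surface this condition is empty.

\begin{theorem}[= Theorem \ref{thm_balanced}]\label{intro_balanced}
A stable family of foliated surfaces over $T^\circ$ with balanced generic fibre has, after a finite base change, a unique stable limit. This limit is balanced.
\end{theorem}

In particular, a closed substack of $\mathcal M^{2,1}$ of finite type is proper as soon as its generic points are balanced, see Corollary \ref{cor_proper}.

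\subsection{Adjunction on singularities}

The restriction of a log canonical foliation to an invariant divisor $S$ need not be log canonical, see \cite[Example 3.20]{CS}. So the stable limit of a surface does not in general induce the stable limit of its double curve, and the usual gluing argument breaks down.

We show that adjunction is restored if one also records the action of the foliation on the conormal bundle of $S$. From these data we define, for each divisorial valuation $w$ over $S$, a number $A_S(w)$ which plays the role of a log discrepancy.

\begin{theorem}[= Theorem \ref{thm_adjunction}]
Let $\FF$ be a log canonical integrable distribution of any rank on a normal variety, and suppose that it is logarithmic along a prime divisor $S$. Then $A_S(w)\geq 0$ for every divisorial valuation $w$ with a centre on $S$.
\end{theorem}

\subsection{Gluing in any dimension and rank}

The proofs do not use reduction of singularities of foliations, so they are not confined to surfaces. We use the term \emph{stable model} for a family over a curve in which the condition on singularities is imposed on the total space, see Definition \ref{def_model}. For foliated surfaces this is the same as a stable family.

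\begin{theorem}[= Corollary \ref{cor_gluing}]\label{intro_gluing}
Consider a stable model over $T^\circ$, of any dimension and rank, with balanced generic fibre. If its normalisation extends to a stable model over $T$, then so does the family itself, and the central fibre is balanced.
\end{theorem}

\subsection{Comparison with stable varieties}

For stable varieties, properness is reduced to the normal case by Koll\'ar's gluing theory, see \cite[Chapter 5]{Kol13} and \cite{HX}. The Poincar\'e residue dictates how the canonical sheaves of the two branches are identified. For a foliation this identification is additional data, and it can degenerate. Once that is under control we follow Koll\'ar's method, including his use of $\mathbb G_m$-bundles to descend line bundles.

The balanced condition is a generic form of the $d$-semistability of Friedman \cite{Friedman}. Foliated $d$-semistability is the subject of \cite{CPV}, and we claim no novelty for the idea of imposing such a condition. What we add is its role in properness.

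\subsection{Limitations}

These results fall short of a compactification of all of $\mathcal M^{2,1}$. Example \ref{ex_invariant} shows that this cannot be achieved just by dropping the $\QQ$-Cartier condition on $K_\FF$ while keeping the normalisation stable. We do not address the finite type question raised in \cite{SSV}. We prove that the balanced locus is closed under specialisation, but not that it is Zariski closed. Finally, in higher dimension the existence of the limit of the normalisation is a hypothesis of Theorem \ref{intro_gluing}.

\subsection{Structure and sketch of proof}

We normalise the family and take the stable limit $\bar X\to T$ provided by \cite{SSV}. The gluing involution of the normalised double locus $S$ is at first only a birational map.

In Section \ref{s_adjunction} we attach to each valuation $w$ over $S$ a lattice in the generic fibre of $\OO(K_\FF)|_S$. It depends only on the family over $T^\circ$. By adjunction it is at least as large as the lattice defined by $\bar X$, and the two coincide along the components of the central fibre of $S$. In Section \ref{s_balanced} we show that for a balanced foliation the two branches define the same lattices.

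In Section \ref{s_gluing} we combine these facts with the negativity lemma to extend both the involution and the identification of the canonical sheaves, and then we glue. Section \ref{s_properness} contains the proofs of Theorems \ref{intro_criterion} and \ref{intro_balanced}, and Section \ref{s_examples} contains examples.

\section{Preliminaries}

We work over $\CC$, and all fields contain $\CC$. We use the terminology of \cite{KM,Kol13}. The results of gluing theory that we need are stated in Appendix \ref{appendix}.

\subsection{Integrable distributions}

Let $X$ be a deminormal variety. Following \cite{CS,SSV}, an {\bf integrable distribution} $\FF$ of rank $r$ on $X$ consists of a divisorial sheaf $L=\OO_X(K_\FF)$ and a {\bf Pfaff field}
\[
\phi\colon\Omega^r_X\to L
\]
which at each generic point of $X$ is the contraction with the top exterior power of a rank $r$ foliation. The sheaf $L$ is invertible in codimension one. The Pfaff field may vanish along divisors. It lifts to the normalisation of $X$.

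Let $S$ be a prime divisor at whose generic point $X$ is regular. We say that $\FF$ is {\bf logarithmic along} $S$ if $\phi(\Omega_X^r(\log S))\subset L$ at that point. Thus either $S$ is invariant, or $\phi$ vanishes along $S$.

\subsection{Logarithmic forms at a valuation}

Let $K$ be a finitely generated field over $\CC$ and let $w$ be a divisorial valuation of $K$, with valuation ring $\OO_w$. We write $\Omega^j_w\subset\Omega^j_K$ for the $\OO_w$-module spanned by the forms $\dlog g_1\wedge\dots\wedge\dlog g_j$ with $g_i\in K^*$. If $w=\ord_E$, this is the stalk of $\Omega^j(\log E)$ at the generic point of $E$.

Let $y$ be a uniformiser and let $z_1,\dots,z_k$ lift a transcendence basis of the residue field. Then $\dlog y,\dlog z_1,\dots,\dlog z_k$ is a basis of $\Omega^1_w$. If $K'/K$ is finite and $w'$ extends $w$, the same forms are a basis of $\Omega^1_{w'}$, because the residue characteristic is zero. Hence
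\begin{equation}\label{eq_finite}
\Omega^j_{w'}=\Omega^j_w\otimes_{\OO_w}\OO_{w'} .
\end{equation}

\subsection{Log canonical singularities}

Let $Y$ be normal and suppose that $K_\FF$ is $\QQ$-Cartier. Let $E$ be an exceptional prime divisor of a birational morphism $\pi\colon Y'\to Y$ with $Y'$ normal. Near the generic point of $E$ let $\FF'$ be the induced saturated foliation, and write $K_{\FF'}=\pi^*K_\FF+a(E,\FF)E$. Set $\varepsilon(E)=0$ if $E$ is invariant and $\varepsilon(E)=1$ otherwise. Then $\FF$ is {\bf log canonical} if $a(E,\FF)\geq-\varepsilon(E)$ for all $E$. On a deminormal variety, $\FF$ is {\bf semi-log canonical} if its pull-back to the normalisation is log canonical.

For a rational section $\ell$ of $L$ we let $\ord_E\ell\in\QQ\cup\{\infty\}$ be the coefficient of $E$ in $\pi^*\operatorname{div}(\ell)$. The next lemma is the familiar logarithmic description of discrepancies, cf.\ \cite{MP} and \cite[\S 2.6]{BS}.

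\begin{lemma}\label{lem_discrepancy}
For $v=\ord_E$ we have
\[
\min\{\ord_E\phi(\omega):\omega\in\Omega^r_v\}=-a(E,\FF)-\varepsilon(E).
\]
\end{lemma}

\begin{proof}
At the generic point of $E=\{y=0\}$, the Pfaff field $\phi'$ of $\FF'$ is the contraction with $\partial_1\wedge\dots\wedge\partial_r$, where the $\partial_i$ generate a subbundle of the tangent bundle. If $E$ is invariant, the $\partial_i$ are logarithmic, so $\phi'$ maps $\Omega^r_v$ onto $\OO(K_{\FF'})$. Otherwise $\phi'(dy\wedge\alpha)$ is a generator for some regular form $\alpha$, and the image is $\OO(K_{\FF'}+E)$.
\end{proof}

\subsection{Stable families}

We recall the definition in \cite[\S 2]{SSV}. Let $(X,\Delta)\to B$ be a projective locally stable family of pairs with $\Delta$ reduced. Let $\phi\colon\Omega^r_{X/B}\to\OO_X(K_\FF)$ restrict to an integrable distribution on each fibre. This is a {\bf stable family} if:
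\begin{itemize}
\item $K_\FF$ is $\QQ$-Cartier, and the sheaves $\OO_X(jK_\FF+k(K_{X/B}+\Delta))$ are flat over $B$ and commute with base change;
\item on each closed fibre the distribution is semi-log canonical, and its pull-back to the normalisation is logarithmic along the boundary and the conductor; and
\item $K_{X/B}+\Delta+mK_\FF$ is relatively ample for all $m\gg0$.
\end{itemize}
A stable family of {\bf foliated surfaces} is one of relative dimension two and rank one. Over a curve the following variant is more convenient.

\begin{definition}\label{def_model}
A {\bf stable model} over a smooth curve $T$ consists of a flat projective morphism $X\to T$, a reduced divisor $\Delta$ and an integrable distribution $\FF$ on $X$ such that:
\begin{enumerate}
\item[(M1)] $(X,\Delta)\to T$ is locally stable, that is, $(X,\Delta+X_c)$ is semi-log canonical for all closed points $c\in T$;
\item[(M2)] $\phi$ factors through $\Omega^r_{X/T}$, is surjective at the generic points of every fibre, and is logarithmic along the components of $\Delta$;
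\item[(M3)] $K_\FF$ is $\QQ$-Cartier and $\FF$ is semi-log canonical; and
\item[(M4)] $K_X+\Delta+mK_\FF$ is ample over $T$ for all $m\gg0$.
\end{enumerate}
\end{definition}

\begin{theorem}[Spicer--Svaldi--Velazquez]\label{thm_ssv}
In relative dimension two and rank one the following hold.
\begin{enumerate}
\item Stable families over a smooth curve are the same as stable models.
\item A stable family over $T^\circ$ has at most one stable extension over $T$.
\item A stable family over $T^\circ$ with normal generic fibre has a stable extension after a finite base change.
\end{enumerate}
\end{theorem}

\begin{proof}
A stable family satisfies (M3) by \cite[Lemma 4.19 and Theorem 4.12]{SSV}, and a stable model is a stable family by \cite[Proposition 4.18]{SSV}. Items (2) and (3) are \cite[Theorems 5.1 and 9.1]{SSV}.
\end{proof}

\section{Adjunction on singularities}\label{s_adjunction}

In this section $Y$ is a normal variety, $\FF$ is an integrable distribution of rank $r$ on $Y$, and $S\subset Y$ is a prime divisor along which $\FF$ is logarithmic. We set $K=\CC(S)$, and we let $\Lambda_S=L\otimes K$ be the fibre of $L$ at the generic point of $S$.

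\subsection{Residue lattices}

\begin{construction}\label{con_lattice}
Let $x$ be a uniformiser at the generic point of $S$. The fibre of $\Omega^r_Y(\log S)$ at this point is $\Omega^r_K\oplus(\dlog x\wedge\Omega^{r-1}_K)$. So $\phi$ induces $K$-linear maps
\[
\phi_S\colon\Omega^r_K\to\Lambda_S,\qquad
\rho_x\colon\Omega_K^{r-1}\to\Lambda_S,\quad \rho_x(\alpha)=\phi(\dlog x\wedge\alpha)|_S .
\]
The first does not depend on $x$. For a unit $u$ we have
\begin{equation}\label{eq_change}
\rho_{ux}(\alpha)=\rho_x(\alpha)+\phi_S(\dlog(u|_S)\wedge\alpha).
\end{equation}
For a divisorial valuation $w$ of $K$ we define the {\bf residue lattice}
\[
\Lambda_S(w)=\phi_S(\Omega^r_w)+\rho_x(\Omega^{r-1}_w)\subset\Lambda_S .
\]
It is a finitely generated $\OO_w$-module, and by \eqref{eq_change} it is independent of $x$. It depends only on $\FF$ near the generic point of $S$.

Suppose that $Y'\to Y$ is \'etale at the generic point of a divisor $S'$ dominating $S$, and that $w'$ extends $w$ to $\CC(S')$. Then \eqref{eq_finite} gives
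\begin{equation}\label{eq_lattice_finite}
\Lambda_{S'}(w')=\Lambda_S(w)\otimes_{\OO_w}\OO_{w'} .
\end{equation}
\end{construction}

Now suppose that $mK_\FF$ is Cartier and that $w$ has a centre on $S$. Let $e$ be a local generator of $L^{[m]}$ at this centre. For $\ell\in\Lambda_S$ we set $w(\ell)=\frac1m w(\ell^m/e|_S)$, and we define
\[
A_S(w)=-\min\{w(\ell):\ell\in\Lambda_S(w)\}.
\]

\subsection{The adjunction theorem}

\begin{theorem}\label{thm_adjunction}
If $\FF$ is log canonical, then $A_S(w)\geq0$ for every divisorial valuation $w$ of $K$ with a centre on $S$. In particular $\Lambda_S(w)\neq0$.
\end{theorem}

\begin{proof}
Choose a resolution $Y'\to Y$, which is an isomorphism over the generic point of $S$, such that the strict transform $S'$ of $S$ is smooth and $w=\ord_Z$ for a prime divisor $Z\subset S'$. The local ring $R$ of $Y'$ at the generic point of $Z$ is regular of dimension two. Choose parameters $x,y$ with $S'=\{x=0\}$, and units $z_i\in R$ lifting a transcendence basis of $\CC(Z)$. Let $\omega_1,\dots,\omega_s$ be the $r$-fold exterior products of the forms $\dlog x,\dlog y,\dlog z_i$, and set $\ell_j=\phi(\omega_j)$. Each $\ell_j$ is regular at the generic point of $S$, and $\ell_j|_S\in\Lambda_S(w)$.

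For an integer $N\geq1$ let $v_N$ be the monomial valuation of $R$ with $v_N(x)=N$ and $v_N(y)=1$. It is divisorial and exceptional over $Y$. It has uniformiser $y$, and $x/y^N$ together with the $z_i$ lifts a transcendence basis of its residue field. Hence the $\omega_j$ form a basis of $\Omega^r_{v_N}$, and Lemma \ref{lem_discrepancy} gives
\begin{equation}\label{eq_min}
\min_j v_N(\ell_j)\leq0\qquad\text{for all }N.
\end{equation}

If $g\in R$ is not divisible by $x$, then $g=uy^c+xg'$ with $u$ a unit, $g'\in R$ and $c=w(g|_{S'})$. So $v_N(g)=c$ for $N>c$. It follows that a non-zero rational function $g$ with $\ord_{S'}g=k$ satisfies
\[
v_N(g)=kN+w\big((g/x^k)|_{S'}\big)\qquad\text{for }N\gg0 .
\]
Apply this to the finitely many functions $\ell_j^m/e$. If $\ell_j|_S=0$, then $v_N(\ell_j)>0$ for $N\gg0$. Otherwise $v_N(\ell_j)=w(\ell_j|_S)$ for $N\gg0$. By \eqref{eq_min}, $w(\ell_j|_S)\leq0$ for some $j$.
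\end{proof}

\begin{proposition}\label{prop_components}
Let $(Y,\Delta,\FF)\to T$ be a stable model with $Y$ normal, and let $S$ be a component of $\Delta$. Let $w$ be the valuation of a component of the central fibre of the normalisation of $S$. Then $A_S(w)=0$.
\end{proposition}

\begin{proof}
The centre $\xi$ of $w$ on $Y$ is a generic point of $S\cap Y_0$. The pair $(Y_0,\Delta_0)$ is semi-log canonical, so at $\xi$ the fibre $Y_0$ is smooth and $S\cap Y_0$ is reduced. Hence $\OO_{Y,\xi}$ is regular with parameters $x,t$, where $S=\{x=0\}$.

For a regular form $\alpha$, the section $\phi(\dlog x\wedge\alpha)$ is regular in codimension one, so it is regular at $\xi$. The module $\Omega^1_w$ is generated by regular forms and $\dlog t$, and $\phi(\dlog t\wedge\cdot\,)=0$ by (M2). Thus $w(\ell)\geq0$ for all $\ell\in\Lambda_S(w)$, that is, $A_S(w)\leq0$. We conclude by Theorem \ref{thm_adjunction}.
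\end{proof}

In rank one, $A_S(w)$ can be read off from $\phi_S$ and $K_\FF|_S$. Set
\[
A^0_S(w)=-\min\{w(\ell):\ell\in\phi_S(\Omega^1_w)\},
\]
which is $-\infty$ if $\phi_S=0$.

\begin{proposition}\label{prop_rank_one}
If $\FF$ is log canonical of rank one, then $A_S(w)=\max\{0,A^0_S(w)\}$.
\end{proposition}

\begin{proof}
The inequality $\geq$ follows from the definitions and Theorem \ref{thm_adjunction}. For the reverse inequality we pass to the index one cover of $K_\FF$ near the centre of $w$. It is \'etale in codimension one, so by \eqref{eq_finite} and \eqref{eq_lattice_finite} both sides are multiplied by the same ramification index. We may therefore assume that $\phi$ is the contraction with a regular vector field $\partial$.

Since $\FF$ is logarithmic along $S$, the vector field $\partial$ preserves the prime ideal $I$ of $S$ in the local ring at the centre of $w$. Fix a uniformiser $x_0$ along $S$. Among finitely many generators of $I$ choose one, $x$, for which $w((x/x_0)|_S)$ is minimal. Then $x$ is a uniformiser along $S$, and $w((g/x)|_S)\geq0$ for all $g\in I$. Taking $g=\partial x$ gives $w(\rho_x(1))\geq0$. As $\Lambda_S(w)$ is generated by $\phi_S(\Omega^1_w)$ and $\rho_x(1)$, the result follows.
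\end{proof}

\section{Balanced distributions}\label{s_balanced}

\subsection{Definition}

Let $X$ be a deminormal variety over a field $k$, and let $\FF$ be an integrable distribution of rank $r$ on $X$. In this subsection differential forms are taken over $k$. Let $D$ be a component of the double locus. A {\bf node chart} for $D$ is an \'etale neighbourhood of its generic point, together with generators $x,y$ of the ideal of $D$ such that $xy=0$. The two branches are $\{y=0\}$ and $\{x=0\}$, with uniformisers $x$ and $y$ respectively. We write $K$ for the residue field of the chart.

For a regular form $\alpha$, the section $\phi(dx\wedge\alpha)$ of the line bundle $L$ vanishes on the branch $\{x=0\}$. Thus
\begin{equation}\label{eq_node}
\phi(dx\wedge\alpha)\in xL,\qquad \phi(dy\wedge\alpha)\in yL .
\end{equation}
So $\FF$ is logarithmic along $D$ on each branch. In particular, the normalisation of a stable model, with the conductor added to the boundary, is a stable model.

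As in Construction \ref{con_lattice}, the two branches give maps $\rho_x,\rho_y\colon\Omega_K^{r-1}\to L\otimes K$. They give the same map $\phi_D\colon\Omega^r_K\to L\otimes K$, because forms on $D$ lift to $X$.

\begin{definition}
The distribution $\FF$ is {\bf balanced along} $D$ if $\rho_x+\rho_y=0$ in some node chart. It is {\bf balanced} if this holds for every $D$.
\end{definition}

In rank one, trivialising $L$ by means of $\partial$, we have $\rho_x(1)=a$ and $\rho_y(1)=b$. So this agrees with the definition in the introduction.

\begin{lemma}\label{lem_h}
Fix a node chart. Then $\FF$ is balanced along $D$ if and only if there are $n\geq1$ and $h\in K^*$ such that
\begin{equation}\label{eq_h}
n(\rho_x+\rho_y)=\phi_D(\dlog h\wedge\cdot\,).
\end{equation}
\end{lemma}

\begin{proof}
Two node charts have a common refinement, on which their coordinates agree up to order and units. If $\FF$ is balanced, then \eqref{eq_change} gives $\rho_x+\rho_y=\phi_D(\dlog h'\wedge\cdot\,)$ for some $h'$ in a finite extension $K'$ of $K$. Taking traces gives \eqref{eq_h}, where $n=[K':K]$ and $h$ is the norm of $h'$. Conversely, adjoin an $n$-th root of a lift of $h$ and divide $x$ by it.
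\end{proof}

The condition is insensitive to extensions of $k$, since a function $h$ defined over an extension can be spread out and specialised. It is therefore a property of the points of the moduli stack.

\begin{remark}
Suppose that $r=1$. If $\partial$ vanishes along $D$, then \eqref{eq_h} says that its two transverse eigenvalues are opposite. If $X$ is a surface and $\partial$ does not vanish along $D$, it says that the Bott connection on the product of the two normal bundles has a non-zero algebraic flat section.
\end{remark}

\subsection{Specialisation}

\begin{proposition}\label{prop_specialisation}
Let $R\supset\CC$ be a DVR and let $X\to\Spec R$ be flat and of finite type, with deminormal fibres. Let $\phi\colon\Omega^r_{X/R}\to L$ be a Pfaff field, where $L$ is invertible at the codimension one points of the fibres. If the generic fibre is balanced, then so is the special fibre.
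\end{proposition}

\begin{proof}
Let $t$ be a uniformiser and let $\xi$ be a generic point of the double locus of the special fibre. Lift a transcendence basis of the residue field of $\xi$ over $R/(t)$ to elements $z_i\in\OO_{X,\xi}$. Then $\OO_{X,\xi}$ is flat over the DVR $R[z_i]_{(t)}$, and its closed fibre is the local ring of a node of a curve. By the local structure of nodal curves \cite[Tag 0CBY]{Stacks}, \'etale locally at $\xi$ we have
\[
X=\Spec R'[x,y]/(xy-g),
\]
where $R'$ is a DVR with uniformiser $t$ and $g\in tR'$.

{\bf Case I:} {\it $g\neq0$.}
Rescaling $y$, we may assume that $g=t^k$. Then $X$ is normal at $\xi$, and $y\,dx+x\,dy=0$ in $\Omega^1_{X/R}$. For a regular form $\alpha$, the rational section
\[
c=\frac{\phi(dx\wedge\alpha)}{x}=-\frac{\phi(dy\wedge\alpha)}{y}
\]
is regular outside $\{x=y=0\}$, which has codimension two. So $c$ is regular, and on the special fibre $\rho_x(\alpha)=c(\xi)=-\rho_y(\alpha)$.

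{\bf Case II:} {\it $g=0$.}
Now $x,y$ give node charts for both fibres, and $\rho_x,\rho_y,\phi_D$ are defined over $R'$ by \eqref{eq_node}. By Lemma \ref{lem_h}, equation \eqref{eq_h} holds with $h$ in the fraction field of $R'$. Since $dt=0$, we may multiply $h$ by a power of $t$ and assume that it is a unit. Reducing \eqref{eq_h} modulo $t$, we conclude by Lemma \ref{lem_h}.
\end{proof}

\subsection{Comparing the two branches}

Let $(X^\circ,\Delta^\circ,\FF^\circ)\to T^\circ$ be a stable model. Let $\bar X^\circ$ be the normalisation, let $S^\circ$ be the normalisation of the conductor, and let $\tau$ be the gluing involution of $S^\circ$. For a component $S_1$ of $S^\circ$, the lines $\Lambda_{S_1}$ and $\Lambda_{\tau S_1}$ are both pulled back from $X^\circ$. Hence $\tau$ identifies them.

\begin{definition}
Let $w$ be a divisorial valuation of $\CC(S_1)$. We say that {\bf the lattices agree at} $w$ if this identification takes $\Lambda_{S_1}(w)$ to $\Lambda_{\tau S_1}(\tau w)$.
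\end{definition}

By \eqref{eq_lattice_finite}, this can be checked in any node chart, at any extension of $w$. It can also be checked after a finite base change.

\begin{lemma}\label{lem_agree}
If the generic fibre is balanced, then the lattices agree at every $w$.
\end{lemma}

\begin{proof}
Take a node chart of the generic fibre with $\rho_x=-\rho_y$. It is also a node chart of $X^\circ$, and all three maps $\rho_x,\rho_y,\phi_D$ factor through forms relative to $T$. In this chart both lattices equal $\phi_D(\Omega^r_w)+\rho_x(\Omega^{r-1}_w)$.
\end{proof}

\section{Gluing}\label{s_gluing}

\begin{theorem}\label{thm_gluing}
Consider the following set up, in any dimension and rank.
\begin{enumerate}
\item $(X^\circ,\Delta^\circ,\FF^\circ)\to T^\circ$ is a stable model.
\item $(\bar X,\bar D+\bar\Delta,\bar\FF)\to T$ is a stable model, with $\bar X$ normal, which extends its normalisation. Here $\bar D$ is the closure of the conductor.
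\item $S$ is the normalisation of $\bar D$.
\end{enumerate}
Then $X^\circ$ extends to a stable model over $T$ with normalisation $(\bar X,\bar D+\bar\Delta,\bar\FF)$ if and only if the lattices agree at every component of the central fibre $S_0$.
\end{theorem}

\begin{proof}
Write $\bar L=\OO(K_{\bar\FF})$ and $L^\circ=\OO(K_{\FF^\circ})$. Fix $N$ such that $\bar L^{[N]}$ and $L^{\circ[N]}$ are invertible, and let $M$ be the pull-back of $\bar L^{[N]}$ to $S$. Over $T^\circ$ this line bundle comes from $X^\circ$, so over $T^\circ$ we have an isomorphism $\psi\colon\tau^*M\to M$.

Suppose that the extension exists. Then $\tau$ and $\psi$ extend over $T$, and the lattices agree at the components of $S_0$ by Proposition \ref{prop_components}. We now prove the converse.

\medskip
{\bf Step 1.} {\it We extend $\tau$ and $\psi$ over $T$.}

Let $\Theta=\Diff_S(\bar\Delta)$, so that $K_S+\Theta$ is the pull-back of $K_{\bar X}+\bar D+\bar\Delta$. By adjunction $(S,\Theta+S_0)$ is log canonical. In particular $\Theta$ has no component in $S_0$. Over $T^\circ$ the divisor $\Theta$ is $\tau$-invariant by \cite[Proposition 5.12]{Kol13}.

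Let $W$ be the normalisation of the closure of the graph of $\tau$, with projections $p,q\colon W\to S$, where $q=\tau\circ p$. Both are isomorphisms over $T^\circ$. Consider the $\QQ$-divisors supported on $W_0$
\[
G=p^*(K_S+\Theta)-q^*(K_S+\Theta),\qquad H=\tfrac1N(p^*M-q^*M),
\]
the second being defined by means of $\psi$.

For a component $E$ of $W_0$, let $a_p(E)$ and $a_q(E)$ be its discrepancies over $(S,\Theta)$ through $p$ and $q$. The coefficient of $E$ in $G$ is $a_q(E)-a_p(E)$. Both discrepancies are non-negative, because $(S,\Theta+S_0)$ is log canonical and $S_0$ is Cartier. Moreover $a_p(E)=0$ if $E$ is not $p$-exceptional. Hence $p_*G\geq0$.

Let $E$ be a component of $W_0$ which is not $p$-exceptional, and let $w$ be the valuation of $p(E)$. Let $\ell$ be a generator of the residue lattice at $w$. By hypothesis it corresponds to a generator of the residue lattice at $\tau w$. So the order of $\ell$ along $E$ is $-A_S(w)$ when measured in $\frac1Np^*M$, and $-A_S(\tau w)$ when measured in $\frac1Nq^*M$. The coefficient of $E$ in $H$ is therefore
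\[
A_S(\tau w)-A_S(w).
\]
This is non-negative by Theorem \ref{thm_adjunction} and Proposition \ref{prop_components}. Hence $p_*H\geq0$.

For $m\gg0$ the divisor $P_m=K_S+\Theta+\frac mN M$ is ample over $T$, and
\[
G+mH=p^*P_m-q^*P_m .
\]
Thus $-(G+mH)$ is $p$-nef and $p_*(G+mH)\geq0$. The negativity lemma \cite[Lemma 3.39]{KM} gives $G+mH\geq0$. Exchanging $p$ and $q$ gives $G+mH\leq0$. This holds for all large $m$, so $G=H=0$.

Since $p^*P_m=q^*P_m$, the morphisms $p$ and $q$ contract the same curves. So $\tau$ extends to an involution of $(S,\Theta)$. Since $H=0$, the map $\psi$ extends to an isomorphism $\tau^*M\to M$.

\medskip
{\bf Step 2.} {\it We construct $X$ and $\FF$.}

By Theorem \ref{thm_kollar}, the quotient $n\colon\bar X\to X$ by the equivalence relation generated by $\tau$ exists as an algebraic space. It gives a locally stable extension $(X,\Delta)\to T$ of $(X^\circ,\Delta^\circ)$.

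The morphism $n$ is an isomorphism over $X\setminus n(\bar D)$. So $L^\circ$ and $\bar L$ glue, together with their Pfaff fields, on the open set
\[
V=X^\circ\cup(X\setminus n(\bar D)).
\]
The complement of $V$ is $n(\bar D\cap\bar X_0)$, which has codimension two. Pushing forward from $V$ we obtain a divisorial sheaf $L$ on $X$ and a Pfaff field $\Omega^r_{X/T}\to L$. This defines $\FF$. It satisfies (M2), and its pull-back to $\bar X$ is $\bar\FF$.

\medskip
{\bf Step 3.} {\it We show that $K_\FF$ is $\QQ$-Cartier.}

Consider the $\mathbb G_m$-bundle
\[
\bar Y=\Spec_{\bar X}\bigoplus_{k\in\mathbb Z}\bar L^{[Nk]},
\]
with the boundary pulled back from $\bar X$. It is locally stable over $T$. Over $T^\circ$ it is the normalisation of the corresponding bundle $Y^\circ\to X^\circ$. By Step 1, the gluing involution of $Y^\circ$, which is given by $(\tau,\psi)$, extends over $T$. Theorem \ref{thm_kollar} yields a finite quotient $\bar Y\to Y$ which extends $Y^\circ$, and $Y$ maps to $X$.

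Fix a closed point $z\in X$. Choose an affine \'etale neighbourhood $U$ of $z$ such that $\bar L^{[N]}$ has a generator $u$ on $\bar U=\bar X\times_XU$. Then $\bar Y_U$ is affine with coordinate ring $B=\OO(\bar U)[u^{\pm1}]$. By Chevalley's theorem $Y_U$ is affine, so $B$ is finite over $\OO(Y_U)$.

Let $B'\subset B$ be the subring of functions whose restriction over $T^\circ$ descends to $Y^\circ_U$. It is graded and contains $\OO(Y_U)$. By the construction of $L$, its part of degree $k$ is $H^0(U,L^{[Nk]})$. The element $u$ is integral over $B'$. Taking the homogeneous part of an equation of integral dependence, we get
\[
u^j+s_1u^{j-1}+\dots+s_j=0,\qquad s_i\in H^0(U,L^{[Ni]}).
\]

Let $\bar z\in\bar U$ lie over $z$. Since $u(\bar z)\neq0$, some $s_i$ does not vanish at $\bar z$ as a section of $\bar L^{[Ni]}$. The restriction of $s_i$ to $S$ is invariant under $(\tau,\psi)$ over $T^\circ$, hence everywhere. So the zero locus of $s_i$ is a union of equivalence classes, and it misses the whole fibre $n^{-1}(z)$. After shrinking $U$, the map $s_i\colon\OO_U\to L^{[Ni]}|_U$ is an isomorphism in codimension one. Both sheaves are $S_2$, so it is an isomorphism.

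\medskip
This proves (M3), as $\bar\FF$ is log canonical. Finally, ampleness can be checked after the finite surjective morphism $n$. So (M4) holds and $X$ is projective over $T$.
\end{proof}

\begin{corollary}\label{cor_gluing}
Consider a stable model over $T^\circ$, of any dimension and rank, with balanced generic fibre. If its normalisation extends to a stable model over $T$, then so does the family itself, and the central fibre is balanced.
\end{corollary}

\begin{proof}
The extension of the normalisation is normal, because its central fibre is reduced. Apply Lemma \ref{lem_agree}, Theorem \ref{thm_gluing} and Proposition \ref{prop_specialisation}.
\end{proof}

\section{Properness}\label{s_properness}

We now return to foliated surfaces. In the notation of the introduction, the residue lattices of the two branches are generated by the elements $a+\partial g/g$ and $b+\partial g/g$ respectively, where $g\in K^*$. So the next statement is Theorem \ref{intro_criterion}.

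\begin{theorem}\label{thm_criterion}
A stable family of foliated surfaces $(X^\circ,\Delta^\circ,\FF^\circ)\to T^\circ$ has a stable limit after a finite base change if and only if the lattices agree at every divisorial valuation $w$ with $w(t)>0$.
\end{theorem}

\begin{proof}
Both conditions are unchanged by a finite base change. By Theorem \ref{thm_ssv}(1) we need not distinguish stable families from stable models.

Suppose that the lattices agree. After a base change, the components of the normalisation of $X^\circ$ have geometrically irreducible generic fibres, and each has a stable limit by Theorem \ref{thm_ssv}(3). Theorem \ref{thm_gluing} then gives a stable limit of $X^\circ$.

Conversely, let $X\to T$ be a stable extension, and let $S$ be the normalisation of the conductor on its normalisation. The involution $\tau$ is regular on $S$. It preserves both $K_\FF|_S$ and $\phi_S$, since these come from $X$. Hence $A^0_S(w)=A^0_S(\tau w)$. By Proposition \ref{prop_rank_one} we get $A_S(w)=A_S(\tau w)$. As $K_\FF|_S$ is $\tau$-invariant, this means that the lattices agree at $w$.
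\end{proof}

\begin{theorem}\label{thm_balanced}
A stable family of foliated surfaces over $T^\circ$ with balanced generic fibre has, after a finite base change, a unique stable limit. This limit is balanced.
\end{theorem}

\begin{proof}
The limit exists by Lemma \ref{lem_agree} and Theorem \ref{thm_criterion}. It is unique by Theorem \ref{thm_ssv}(2), and balanced by Proposition \ref{prop_specialisation}.
\end{proof}

\begin{corollary}\label{cor_proper}
Let $\mathcal Z\subset\mathcal M^{2,1}$ be a closed substack whose generic points are balanced. Then every point of $\mathcal Z$ is balanced, and every morphism $T^\circ\to\mathcal Z$ extends over $0$ after a finite base change. If $\mathcal Z$ is of finite type, then it is proper.
\end{corollary}

\begin{proof}
Every point of $\mathcal Z$ is a specialisation of a generic point along a DVR, so it is balanced by Proposition \ref{prop_specialisation}. A morphism $T^\circ\to\mathcal Z$ then extends to $\mathcal M^{2,1}$ by Theorem \ref{thm_balanced}, and the extension factors through $\mathcal Z$ because $\mathcal Z$ is closed. For a Deligne--Mumford stack of finite type over $\CC$, separatedness and properness can be tested on smooth pointed curves.
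\end{proof}

\section{Examples}\label{s_examples}

\begin{example}\label{ex_transverse}
Let $C=C_1\cup C_2$ be a stable curve with a single node $p_1\sim p_2$. For $\lambda\in\CC^*$, glue the line bundles $\omega_{C_i}(p_i)$ to a line bundle $L_\lambda$ by identifying $dx/x$ with $-\lambda^{-1}dy/y$. Regular forms have no residues, so there is a Pfaff field $\Omega^1_C\to L_\lambda$. At the node it is given by the vector field
\[
x\partial_x-\lambda y\partial_y .
\]
Taking the product with a curve of genus at least two gives a stable family of foliated surfaces over $\CC^*$.

Here $a=1$, $b=-\lambda$, and $\partial$ vanishes on the double locus. By Theorem \ref{thm_criterion} there is no stable limit as $\lambda\to0$ or $\lambda\to\infty$. The only balanced member is $\lambda=1$, where $L_1=\omega_C$. This member is smoothable, so non-proper loci meet the closure of the locus of smooth surfaces.
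\end{example}

In the previous example, as in \cite[Example 11.6]{SSV}, the limits of the components can still be glued as surfaces. In the next example even this fails.

\begin{example}\label{ex_invariant}
Let $B$ and $C$ be smooth curves of genus at least two. Let $\alpha$ be a holomorphic form on $B$ with simple zeros. Let $\beta$ be a form on $C$ with simple zeros and with two simple poles $p,q$, of residue $1$ at $p$. On $Y=B\times C$ set $S=B\times\{p\}$ and $L=\Omega^2_Y(S+B\times\{q\})$. For $c\in\CC^*$ consider
\[
\phi_c\colon\Omega^1_Y\to L,\qquad\gamma\mapsto(\beta+c\alpha)\wedge\gamma .
\]
The line bundle $L$ is ample. The singular points of $\phi_c$ are the common zeros of $\alpha$ and $\beta$. They are Morse points, so they are log canonical. The residue identifies $L|_S$ with $\omega_B$. Under this identification $\phi_S$ is the identity and $\rho_x(1)=-c\alpha$, where $x$ is a local parameter of $C$ at $p$.

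Since $\phi_S$ does not depend on $c$, we may glue two copies of $Y$, with parameters $c_1$ and $c_2$, along $S$. This gives a stable family of foliated surfaces over $(\CC^*)^2$. A non-zero holomorphic form is never of the form $\frac1n\dlog h$. So by Lemma \ref{lem_h} a member is balanced if and only if $c_1+c_2=0$.

\begin{enumerate}
\item The family $(c_1,c_2)=(1/t,-1/t)$ has a stable limit at $t=0$, by Theorem \ref{thm_balanced}.

\item The family $(c_1,c_2)=(1,1/t)$ has no stable limit. Indeed, at the valuation $w$ of $B\times\{0\}\subset B\times T$ the two lattices are $\OO_w\alpha$ and $\OO_w t^{-1}\alpha$.

\item In the family of (2), the gluing map does not extend to the stable limits of the two components. The first component is constant, so the normalised boundary of its limit is $B\times T$. Suppose that the same holds for the second component, after a base change $t=s^k$.

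Let $z$ be a local parameter of $B$ at a zero of $\alpha$. By Proposition \ref{prop_components}, on the second component $K_\FF|_{B\times T}$ is generated near $z=s=0$ by $dz/t$. Let $w$ be the monomial valuation with $w(z)=1$ and $w(s)=2$. The residue lattice at $w$ is generated by $dz/z$ and $\alpha/t$. With respect to $dz/t$ these have values $2k-1$ and $1$. So $A_S(w)=-1$, which contradicts Theorem \ref{thm_adjunction}.
\end{enumerate}
\end{example}

\appendix

\section{Results from gluing theory}\label{appendix}

We use Koll\'ar's gluing theory in the following form. No properness or positivity is assumed.

\begin{theorem}[Koll\'ar]\label{thm_kollar}
Let $(\bar Y,\bar D+\bar\Delta)\to T$ be a locally stable morphism with $\bar Y$ normal and $\bar D$ reduced. Let $S$ be the normalisation of $\bar D$, and let $\tau$ be an involution of $(S,\Diff_S\bar\Delta)$ over $T$. Suppose that over $T^\circ$ these data are the normalisation, conductor and gluing involution of a semi-log canonical pair $(Y^\circ,\Delta^\circ)$.

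Then the equivalence relation on $\bar Y$ generated by $\tau$ is finite, and its geometric quotient $n\colon\bar Y\to Y$ exists as a deminormal algebraic space. The morphism $n$ is the normalisation and its fibres are the equivalence classes. The pair $(Y,n_*\bar\Delta)$ is locally stable over $T$ and extends $(Y^\circ,\Delta^\circ)$.
\end{theorem}

\begin{proof}
The relation is finite over $T^\circ$. By local stability no log canonical centre of $(\bar Y,\bar D+\bar\Delta)$ is contained in $\bar Y_0$. So the relation is finite by \cite[Lemma 9.55]{Kol13}. The quotient exists by \cite[Corollary 5.33]{Kol13}, and $K_Y+n_*\bar\Delta$ is $\QQ$-Cartier by \cite[Theorem 5.38]{Kol13}. Local stability can then be checked on the normalisation.
\end{proof}

\begin{thebibliography}{BdSS26}

\bibitem[BdSS26]{BS} A.~Belotto da Silva and C.~Spicer, \emph{On log canonical locally free foliations: local characterisation and relative resolution}, arXiv:2612.13506.

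\bibitem[CS23]{CS} P.~Cascini and C.~Spicer, \emph{Foliation adjunction}, arXiv preprint, 2023.

\bibitem[Che21]{Chen} Y.-A.~Chen, \emph{Log canonical models of foliated surfaces}, arXiv:2103.12669.

\bibitem[CPV26]{CPV} M.~Corr\^ea, P.~Perrella and S.~Velazquez, \emph{The logarithmic leaf complex and foliated d-semistability}, arXiv:2605.00285.

\bibitem[Fri83]{Friedman} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. \textbf{118} (1983), 75--114.

\bibitem[HX13]{HX} C.~Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

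\bibitem[MP13]{MP} M.~McQuillan and D.~Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013), 279--319.

\bibitem[SSV25]{SSV} C.~Spicer, R.~Svaldi and S.~Velazquez, \emph{On moduli of foliated surfaces}, arXiv:2511.13491.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
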